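\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Saturation, Self-Duality and the Existence of Compact Closed Categories of Convex Operational Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
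Barnum, Duncan and Wilce gave operational criteria for a monoidal category of convex operational models to be compact closed, or dagger compact. These criteria apply to a category already in hand, and leave open which models belong to such a category. The question is sharpest for \emph{saturated} theories, in which every system, composites included, obeys the no-restriction hypothesis.

We answer it completely. A family of finite-dimensional cones, together with a prescribed class of positive maps closed under composition and adjoints, extends to a saturated, locally tomographic, compact closed theory if and only if the prescribed endomorphisms have non-negative trace. In particular, every regular cone occurs. If the data are self-dual, the theory can be taken to be dagger compact, with every composite strongly self-dual. Thus a single such theory contains both complex quantum theory and every self-dual cone. Another supports deterministic teleportation and also Popescu--Rohrlich correlations.
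\end{abstract}

\section{Compact Closure and the No-Restriction Hypothesis}

Quantum theory has two dualities between states and effects. The first is categorical: systems and processes form a dagger compact category \cite{AC,Selinger}, and this accounts for teleportation. The second is convex: for every system, however many parts it has, the cone of effects is the \emph{whole} dual of the cone of states, and an inner product identifies the two cones. It is natural to ask how much of the theory these dualities determine when they are imposed together.

Barnum, Duncan and Wilce \cite{BDW} supplied a setting for this question, that of monoidal categories of \emph{convex operational models} (COMs) with locally tomographic composites. They related compact closure to teleportation. They also showed that a weakly self-dual category is dagger compact, for its canonical adjoint, exactly when the self-dualizing states are symmetric. Among their closing questions are how the self-duality of individual objects bears on that of a category, and what strong self-duality amounts to in categorical terms. Wilce later asked whether a dagger compact category of finite-dimensional probabilistic models must consist of euclidean Jordan algebras \cite{Wilce}. Such categories of Jordan algebras do exist \cite{BGW}, and further postulates force the Jordan structure \cite{SSC}.

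Each duality has been obtained separately outside the Jordan-algebraic setting. If states and effects may be restricted, one can generate a theory with entanglement swapping from consistent bipartite data. Dmello, Ligthart and Gross \cite{DLG} did so, and found a theory in which the CHSH value $4$ survives any number of swaps. Dmello and Gross \cite{DG} classified the theories whose CHSH value is stable in this way, using positivity of the traces of closed teleportation loops. These constructions do not require the effect cones to be the full duals of the state cones. On the convex side, Barker and Foran \cite{BF} showed that a cone contained in its dual extends to a self-dual cone. Arai and Hayashi \cite{AH} obtained non-standard self-dual composites of two quantum systems, and Janotta \cite{Janotta} a weakly self-dual composite of two boxworld systems. The strongest result we know in this direction is due to Netzer \cite{Netzer}: there is a self-dual functorial tensor product of cones. It concerns two factors at a time, and provides neither associativity nor teleportation. We know of no earlier compact closed, locally tomographic theory with unrestricted effects that goes beyond classical and quantum systems.

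Here we show that such theories exist in the greatest possible variety. Our main result, Theorem~\ref{thm:main}, says that one may prescribe the elementary systems arbitrarily, and may prescribe processes between them subject to one necessary condition: endomorphisms must have non-negative trace. The resulting theory has no restrictions on any composite, and it is dagger compact and strongly self-dual if the data are self-dual. It follows that the two dualities together impose nothing on a state cone beyond its self-duality. This answers Wilce's question in the negative for convex operational models, even under local tomography and the no-restriction hypothesis. We also determine exactly which isomorphism states occur in weakly self-dual theories, and we show that the two dualities do not imply Tsirelson's bound, even in the presence of deterministic teleportation.

The maximality argument of \cite{BF,Netzer} does not carry over directly. A new state can appear many times in one diagram, so the conditions for adjoining it are polynomial inequalities of every degree. We avoid this by giving up symmetry for a while. Subsystems receive distinct labels, and cones may depend on the order of the labels. Adjoining one label is then a bilinear problem, with an explicit solution. The theories so obtained can teleport between labels only noisily, but we show that the noise can always be halved. In the limit teleportation is exact, and this restores the symmetry.

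\medskip
\noindent{\bf Organization and Notation.} Section~\ref{sec:theories} recalls the framework of \cite{BDW} and isolates the trace condition. Section~\ref{sec:labelled} introduces labelled theories, and Section~\ref{sec:completion} proves the main theorem. Section~\ref{sec:selfdual} draws the consequences for self-duality, and Section~\ref{sec:conclusion} lists some remaining questions.

Vector spaces are real, non-zero and finite-dimensional. A cone is \emph{regular} if it is closed, convex, pointed and generating. The dual of a cone $C$ is $C^*$, and the adjoint of a linear map $f$ is $f^*$. A map between ordered spaces is \emph{separable} if it is a finite sum of maps $x\mapsto\varphi(x)c$ with $\varphi$ and $c$ positive. We often use the fact that a tensor product of interior points of regular cones is interior to the cone generated by the products of positive vectors. (Write each factor as a strictly positive combination of a basis of positive vectors.)

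\section{Saturated Theories and the Trace Condition}\label{sec:theories}

\subsection{Categories of Convex Operational Models}

A COM is a space $A$ with a regular cone $A_+$ of states, a regular cone $A^\#_+\subseteq A_+^*$ of effects, and a strictly positive unit effect $u_A$. It is \emph{saturated} if $A^\#_+=A_+^*$. It is \emph{strongly self-dual} if it is saturated and $A_+$ is its own dual for some inner product.

By a \emph{theory} we mean a symmetric monoidal category $\C$ of COMs, in the sense of \cite{BDW}. Its hom-sets are regular cones of positive linear maps, its unit is $I=\R$, and $\C(I,A)=A_+$ and $\C(A,I)=A^\#_+$. Composites are locally tomographic: the monoidal product and the symmetry are those of the underlying vector spaces, and $u_{A\otimes B}=u_A\otimes u_B$. We call $\C$ \emph{saturated} if all its objects are.

An \emph{isomorphism state} on $A$ is a bipartite state $\gamma$, not necessarily normalized, whose conditioning map $\hat\gamma$ is an order-isomorphism from the effect space onto the state space. A theory is \emph{weakly self-dual} (WSD) if each $A$ has an isomorphism state $\gamma_A\in\C(I,A\otimes A)$ such that $\hat\gamma_A^{-1}$ is induced by an element of $\C(A\otimes A,I)$. It is \emph{symmetrically self-dual} (SSD) if the $\gamma_A$ can be chosen symmetric. A WSD theory is compact closed, and an SSD theory is dagger compact for its canonical adjoint \cite[Theorems 21 and 24]{BDW}.

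We call a dagger \emph{definite} if it extends linearly to the spans of the hom-sets, and $\alpha^\dagger\circ\alpha>0$ for every non-zero vector $\alpha$ in every space $A$.

The following obstruction is well known; compare the loop conditions in \cite{DG}.

\begin{lemma}\label{lem:trace}
In a compact closed theory, $\tr f\ge0$ for every $f\in\C(A,A)$.
\end{lemma}

\begin{proof}
The unit $\eta$ and co-unit $\epsilon$ of $A$ also form a duality of vector spaces. Hence the scalar $\epsilon\circ(f\otimes1)\circ\sigma\circ\eta$ is the linear trace of $f$. It lies in $\C(I,I)=\R_+$.
\end{proof}

\subsection{Signatures and Seeds}

\begin{definition}
A \emph{signature} is a set $\Sigma$ of \emph{types}, with a fixed-point-free involution $a\mapsto a'$ and a saturated COM $(V_a,C_a,u_a)$ for each type, such that $V_{a'}=V_a^*$ and $C_{a'}=C_a^*$. It is \emph{euclidean} if each $V_{a'}$ is identified with $V_a$ by an inner product for which $C_a$ is self-dual. The types $a$ and $a'$ remain distinct in that case.
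\end{definition}

Any set of saturated COMs extends to a signature: adjoin a formal dual for each, with any interior point of the original state cone as its unit. A map $f:V_a\to V_b$ has an adjoint $f^*:V_{b'}\to V_{a'}$ and a \emph{name} $\name f\in V_{a'}\otimes V_b$, defined by $\ip{\name f}{x\otimes\varphi}=\varphi(fx)$. The names of $f$ and $f^*$ differ only in the order of the factors.

\begin{definition}
A \emph{seed} on $\Sigma$ is a family of sets $S(a,b)$ of positive maps $V_a\to V_b$, containing the identities and closed under composition and adjoints. It is \emph{trace-positive} if $\tr f\geq0$ for all $a$ and all $f\in S(a,a)$. It is \emph{euclidean} if $\Sigma$ is euclidean and $S(a',b')=S(a,b)$ for all $a,b$.
\end{definition}

Since dual types are available, a seed can prescribe bipartite states and bipartite effects as well as transformations.

\section{Labelled Theories}\label{sec:labelled}

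\subsection{Profiles and Contraction}

Let $\Lambda$ be a set of \emph{labels}, each with an assigned signature. A \emph{profile} $X$ over $\Lambda$ is a finite set of labels $i$, each given a type $a_i$ from its signature. We write, for instance, $X=\{i{:}a,\,j{:}b\}$. Put $V_X=\bigotimes_{i\in X}V_{a_i}$, and let $X'$ be $X$ with every type dualized, so that $V_{X'}=V_X^*$.

Profiles $X$ and $Y$ are \emph{compatible} if their common labels carry dual types. Contracting $x\in V_X$ with $y\in V_Y$ over all common labels then gives a vector $x\cdot y\in V_{X\sd Y}$, where $\sd$ is the symmetric difference. Contraction is commutative, and $(x\cdot y)\cdot z=x\cdot(y\cdot z)$ provided no label occurs in all three factors. In particular,
\begin{equation}\label{eq:triangle}
\ip{x\cdot y}{z}=\ip{x}{y\cdot z}\qquad\text{for } z\in V_{(X\sd Y)'}.
\end{equation}
For $f:V_a\to V_b$ we write $\name f_{ij}$ for the name of $f$, with profile $\{i{:}a',\,j{:}b\}$.

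\begin{definition}
A \emph{labelled theory} on $\Lambda$ is a family of convex cones $K(X)\subseteq V_X$, one for each profile, such that
\begin{itemize}
\item[(K1)] $K(\emptyset)=\R_+$ and $K(\{i{:}a\})=C_a$;
\item[(K2)] $K(X')=K(X)^*$;
\item[(K3)] $K(X)\cdot K(Y)\subseteq K(X\sd Y)$ whenever $X$ and $Y$ are compatible.
\end{itemize}
It \emph{admits} $f:V_a\to V_b$ if $\name f_{ij}\in K(\{i{:}a',\,j{:}b\})$ for all distinct labels $i,j$ that can carry these types. It is \emph{compact} if it admits every identity map $1_a$.
\end{definition}

By (K1) and (K3), $K(X)$ contains all products of positive vectors. With (K2), this makes $K(X)$ regular. No invariance under relabelling has been assumed.

\begin{proposition}\label{prop:category}
Let $K$ be a compact labelled theory, with infinitely many labels for each signature in use. Then $K$ determines a saturated compact closed theory $\C_K$, whose objects are the finite words in the types. In it, $a'$ is dual to $a$, and every map admitted by $K$ is a morphism.

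If the signatures are euclidean and $K(X')=K(X)$ for all $X$, then every object is strongly self-dual, and $\C_K$ is dagger compact with a definite dagger.
\end{proposition}

\begin{proof}
Contraction with $\name{1_a}_{ij}$ renames a label $i\in X$ of type $a$ as $j\notin X$. Every type-preserving bijection of profiles is a composite of such renamings. So $K(X)$ depends only on the types, and we obtain a cone $K(w)\subseteq V_w$ for each word $w=a_1\cdots a_n$, compatibly with permutations. Let $w'=a_1'\cdots a_n'$. Give $V_w$ the state cone $K(w)$, the effect cone $K(w')=K(w)^*$ and the unit $u_{a_1}\otimes\cdots\otimes u_{a_n}$, which is interior to $K(w')$. Define
\[
\C_K(v,w)=\{f:V_v\to V_w \mid \name f\in K(v'w)\}.
\]
This is a regular cone. The name of a composite is a contraction of names, and the name of a tensor product is a product of names. The names of identities, symmetries and the canonical units and co-units are products of the $\name{1_a}$. By (K3), $\C_K$ is therefore a compact closed category, with concatenation as its monoidal product. We have $\C_K(I,w)=K(w)$ and $\C_K(w,I)=K(w)^*$, so all morphisms are positive and $\C_K$ is a saturated theory.

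In the euclidean case, $K(w)=K(w')=K(w)^*$ for the product inner product. Let $f^\dagger$ be the adjoint of $f\in\C_K(v,w)$ for these inner products. Its name is the flip of $\name f$, and so lies in $K(wv')=K(w'v)$. Thus $f^\dagger\in\C_K(w,v)$. This dagger is definite and preserves tensor products, and the symmetries are orthogonal. The co-unit is the inner product, whose adjoint $\sum_l b_l\otimes b_l$, for an orthonormal basis $(b_l)$, is the symmetric tensor giving the unit. Hence $\C_K$ is dagger compact.
\end{proof}

\begin{remark}
A map $f:V_v\to V_w$ belongs to $\C_K$ as soon as $1_{v'}\otimes f$ is positive, since $1_{v'}\otimes f$ takes $\name{1_v}$ to $\name f$. So the processes of $\C_K$, like its effects, are unrestricted.
\end{remark}

\begin{example}\label{ex:quantum}
Take types $n$ and $n'$ for each $n\ge1$, both carrying the Hermitian $n\times n$ matrices with the positive semidefinite cone and the trace inner product. Let $B(X)$ be the image of the positive semidefinite cone of $V_X$ under transposition of the primed factors. Then $B(X')=B(X)=B(X)^*$. Condition (K3) is the positivity of the link product \cite{CDP}, and $\name{1_n}$ is the partial transpose of a maximally entangled state. So $B$ is a compact labelled theory. The morphisms of $\C_B$ between unprimed words are the completely positive maps.
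\end{example}

\subsection{Adjoining One Label}

We need a canonical way to extend cones that pair non-negatively to cones that are dual to each other. The existence of such extensions is the theme of \cite{BF,Netzer}, and explicit extensions are known in the related setting of monotone operators \cite{BW}. The advantage of the formula below is that it involves only linear combinations of vectors, and so respects contraction.

\begin{lemma}\label{lem:formula}
Let $V,V'$ be dual spaces. Let $R\subseteq V$ and $R'\subseteq V'$ be mutually dual cones, and let $M\subseteq V$ and $M'\subseteq V'$ be closed convex cones with $\ip M{M'}\ge0$. Suppose that $R$ meets the interior of $M'^*$ and that $R'$ meets the interior of $M^*$. Put
\begin{equation}\label{eq:formula}
L=\{x\in V\mid x-2m\in R\ \text{ and }\ x-m\in M'^*\ \text{ for some } m\in M\},
\end{equation}
and define $L'\subseteq V'$ by exchanging primed and unprimed symbols. Then $L$ and $L'$ are mutually dual, and $L$ contains both $M$ and $R\cap M'^*$.
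\end{lemma}

\begin{proof}
The elements of $L$ are the vectors $r+2m$ with $r\in R$, $m\in M$ and $r+m\in M'^*$. Taking $r=0$ or $m=0$ gives the two inclusions. For elements $r+2m\in L$ and $r'+2m'\in L'$,
\[
\ip{r+2m}{r'+2m'}=\ip r{r'}+2\ip m{r'+m'}+2\ip{r+m}{m'}\ \ge\ 0 .
\]
So $L'\subseteq L^*$. Conversely, let $y\in L^*$. The set
\[
\{(r+m-w,\ \ip{r+2m}{y}+t)\mid r\in R,\ m\in M,\ w\in\operatorname{int}M'^*,\ t>0\}
\]
is an open convex cone in $V\oplus\R$ that misses the origin. Hence some non-zero functional $(-\mu,s)$ is non-negative on its closure. This gives $\mu\in M'$, $s\ge0$, and
\[
s\ip{r+2m}{y}\ge\ip{r+m}{\mu}\qquad(r\in R,\ m\in M).
\]
If $s=0$, then choosing $m=0$ and $r$ interior to $M'^*$ forces $\mu=0$. So we may take $s=1$, and we write $\mu=2m'$. Setting $m=0$ gives $y-2m'\in R'$, and setting $r=0$ gives $y-m'\in M^*$. Thus $y\in L'$, and $L^*=L'$. By symmetry, $L'^*=L$.
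\end{proof}

Now let $K$ be a labelled theory on $\Lambda$, and let $\ell\notin\Lambda$ be a further label. The next notion is a multipartite analogue of an operator system, or of the cone systems of \cite{DEN}.

\begin{definition}
A \emph{$K$-module} is a family of closed convex cones $M(X)\subseteq V_X$, indexed by the profiles over $\Lambda\cup\{\ell\}$ that contain $\ell$, such that
\[
M(X)\cdot K(Y)\subseteq M(X\sd Y)
\]
for every profile $Y$ over $\Lambda$ compatible with $X$. Its \emph{dual} is given by $M^\circ(X)=M(X')^*$. We call $M$ \emph{self-dual} if $M=M^\circ$, and \emph{grounded} if $M(\{\ell{:}a\})\supseteq C_a$ for all $a$.
\end{definition}

By \eqref{eq:triangle}, $M^\circ$ is again a $K$-module.

\begin{lemma}[Extension]\label{lem:extension}
Let $R$ be a self-dual $K$-module such that each $R(\{\ell{:}a\})$ meets the interior of $C_a$. Let $M$ be a grounded $K$-module with $M\subseteq M^\circ$. For $X$ containing $\ell$, put
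\begin{equation}\label{eq:step}
K(X)=\{x\mid x-2m\in R(X)\text{ and } x-m\in M^\circ(X)\text{ for some }m\in M(X)\}.
\end{equation}
This extends $K$ to a labelled theory on $\Lambda\cup\{\ell\}$, and $K(X)$ contains both $M(X)$ and $R(X)\cap M^\circ(X)$.
\end{lemma}

\begin{proof}
By the module property, $R(X)$ contains a product of interior points, while $M(X)$, and hence $M^\circ(X)$, contains every product of positive vectors. So Lemma~\ref{lem:formula} applies, and gives (K2) and the two inclusions. Since $K(\{\ell{:}a\})\supseteq C_a$ for both $a$ and $a'$, (K2) gives (K1).

For (K3), let $x\in K(X)$ and $y\in K(Y)$. Suppose $\ell$ lies in $X$ but not in $Y$. If $m$ is a witness for $x$ in \eqref{eq:step}, then $m\cdot y$ is a witness for $x\cdot y$, because $M$, $R$ and $M^\circ$ are modules. Suppose next that $\ell$ lies in both. For $z\in K((X\sd Y)')$, the previous case gives $y\cdot z\in K(X')$. So $\ip{x\cdot y}z\ge0$ by \eqref{eq:triangle}, and $x\cdot y\in K(X\sd Y)$ by (K2).
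\end{proof}

\section{The Completion Theorem}\label{sec:completion}

We allow the new systems to be added to an existing theory. A \emph{background} is a compact labelled theory $B$ on an infinite label set $\Lambda_0$, with a signature $\Sigma_0$ disjoint from $\Sigma$. It is \emph{euclidean} if $\Sigma_0$ is euclidean and $B(X')=B(X)$ for all $X$. Example~\ref{ex:quantum} is a euclidean background. The background plays no active part in the proof, and one may take $\Sigma_0=\emptyset$.

\begin{theorem}[Completion]\label{thm:main}
Let $S$ be a seed on $\Sigma$, and let $B$ be a background. The following are equivalent.
\begin{itemize}
\item[(a)] $S$ is trace-positive.
\item[(b)] Some compact closed theory has every type in $\Sigma$ as an object and every map in $S$ as a morphism.
\item[(c)] There is a \emph{saturated} theory as in (b), of the form $\C_K$ on the types $\Sigma\cup\Sigma_0$, which contains $\C_B$ as a full monoidal subcategory.
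\end{itemize}
If these hold and $S$ and $B$ are euclidean, the theory in (c) can be chosen to be dagger compact, with a definite dagger and with every object strongly self-dual.
\end{theorem}

Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:trace}. For the rest of this section, $S$ is a trace-positive seed. All label sets contain $\Lambda_0$, and all labelled theories agree with $B$ on profiles over $\Lambda_0$. The remaining labels, called \emph{foreground} labels, have signature $\Sigma$.

A labelled theory on $\Lambda_0\sqcup\Q$ is \emph{ordered} if it is invariant under every type-preserving bijection of profiles that fixes the background labels and preserves the order of the foreground labels.

\subsection{Noisy Maps}

Let $\Sep(a,b)$ be the cone of separable maps $V_a\to V_b$. It has non-empty interior. Separable maps remain separable when composed with positive maps, and separable endomorphisms have non-negative trace. For $k\ge0$, define
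\[
N_k(a,b)=\{g+h\mid g\in S(a,b)\cup\{0\},\ \ h\in\Sep(a,b),\ \ h+2^{-k}g\in\Sep(a,b)\}.
\]
One may think of these as the maps of $S$, blurred by noise of relative size at least $2^{-k}$.

\begin{lemma}\label{lem:noise}
\begin{itemize}
\item[(i)] $\Sep=N_0\subseteq N_1\subseteq N_2\subseteq\cdots$, and $S$ lies in the closure of $\bigcup_kN_k$.
\item[(ii)] Each $N_k$ is closed under adjoints, and its endomorphisms have non-negative trace.
\item[(iii)] A composite of two maps in $N_{k+1}$ lies in $N_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The equality in (i) is immediate, and the inclusions follow from the convexity of $\Sep$. If $g\in S$, $h$ is interior to $\Sep$ and $\delta>0$, then $g+\delta h\in N_k$ for large $k$. This proves (i). Part (ii) holds because it holds for $S$ and for $\Sep$.

For (iii), put $\varepsilon=2^{-k-1}$ and write $(\tilde g+\tilde h)(g+h)=\tilde gg+H$. Here $H=\tilde gh+\tilde hg+\tilde hh$ is separable, and so is
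\[
H+2\varepsilon\,\tilde gg=\tilde g(h+\varepsilon g)+(\tilde h+\varepsilon\tilde g)g+\tilde hh. \qedhere
\]
\end{proof}

\subsection{A First Approximation}

\begin{lemma}\label{lem:start}
There is an ordered labelled theory $K_0$. It admits every map in $N_0$.
\end{lemma}

\begin{proof}
For each pair $a,a'$, choose interior points $e\in C_a$ and $e'\in C_{a'}$ with $\ip e{e'}=d:=\dim V_a$. Choose an isomorphism $\R^d\to V_a$ taking $(1,\dots,1)$ to $e$ and the sum-zero hyperplane to $\ker e'$. It gives a basis $(b^a_l)$ of $V_a$ with sum $e$, whose dual basis $(b^{a'}_l)$ has sum $e'$. In the euclidean case take $e'=e$ and an orthogonal isomorphism, so that the two bases coincide.

Define $K_0(X)$ by recursion on the number of foreground labels in $X$. If there are none, use $B(X)$. Otherwise let $\ell$ be the largest, with type $a$, and put
\[
R(X)=\Big\{\sum_l b^a_l\otimes y_l\ \Big|\ y_l\in K_0(X\setminus\{\ell\})\Big\}.
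\]
Let $M(X)$ be the closed convex cone generated by the vectors $c\otimes y$, with $c\in C_a$ and $y\in K_0(X\setminus\{\ell\})$. Define $K_0(X)$ by \eqref{eq:step}. The recursion refers only to the order of the foreground labels, so $K_0$ has the required invariance.

Each instance of (K1)--(K3) involves finitely many foreground labels $\ell_1<\dots<\ell_r$, and we use induction on $r$. Suppose $K_0$ is a labelled theory on $\Lambda_0\cup\{\ell_1,\dots,\ell_{r-1}\}$, and take $\ell=\ell_r$. Then $R$ and $M$ are modules over it. The first is self-dual because the bases are dual, and $e\in R(\{\ell{:}a\})$. The second is grounded, and $M\subseteq M^\circ$ since $\ip{c\otimes y}{c'\otimes y'}=\ip c{c'}\ip y{y'}\ge0$. Lemma~\ref{lem:extension} completes the induction. Finally, every labelled theory admits the separable maps.
\end{proof}

\subsection{Halving the Noise}

The next lemma is the central step. Each new label is linked to all the old labels through $N_{k+1}$. This is consistent because a path from one old label to another through the new one has two such links, and their composite lies in $N_k$. A path that returns to the label it started from contributes a trace.

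\begin{lemma}\label{lem:halving}
If an ordered labelled theory $J$ admits every map in $N_k$, then some ordered labelled theory admits every map in $N_{k+1}$.
\end{lemma}

\begin{proof}
Call the foreground labels of $J$ \emph{old}, and take a second copy of $\Q$, whose elements we call \emph{new}. We extend $J$ to a labelled theory $K$ on all these labels, and then discard the old ones.

\smallskip
\emph{Step 1: the recursion.} We define $K(X)$ by recursion on the number of new labels in $X$. If there are none, $K(X)=J(X)$. Otherwise let $\ell$ be the largest, with type $a$. For an old label $q\notin X$, let $X[q{:}b]$ be $X$ with $\ell$ replaced by $q$, of type $b$. Put
\[
R(X)=K(X[q{:}a]),\qquad q\text{ larger than every old label of }X,
\]
regarded as a cone in $V_X$. Let $M(X)$ be the closed convex cone generated by the vectors
\begin{equation}\label{eq:generator}
\name f_{q\ell}\cdot y,\qquad q\text{ old},\quad b\in\Sigma,\quad f\in N_{k+1}(b,a),
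\end{equation}
where either
\begin{itemize}
\item[(i)] $q\notin X$ and $y\in K(X[q{:}b])$; or
\item[(ii)] $q\in X$ has type $b'$ and $y\in K(X\setminus\{q,\ell\})$.
\end{itemize}
In case (i), the map $f$ is applied to one factor of $y$. In case (ii), the contraction is a tensor product. Define $K(X)$ by \eqref{eq:step}.

By induction, $K$ is invariant under type-preserving bijections that fix the background labels and preserve the order of the old labels and of the new labels separately. Indeed, such a bijection extends to an order-automorphism of the old copy of $\Q$, which matches up the generators \eqref{eq:generator}. The same invariance, for fewer new labels, shows that $R(X)$ does not depend on $q$. It also shows that in case (i) we may move $q$ within its gap among the old labels of $X$ without changing the generator. Each gap is infinite, so \emph{in case (i) we may assume that $q$ avoids any given finite set.}

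\smallskip
\emph{Step 2: $K$ is a labelled theory.} Fix new labels $\ell_1<\dots<\ell_r=\ell$. Assume inductively that $K$ is a labelled theory on the background labels, all the old labels, and $\ell_1,\dots,\ell_{r-1}$. We check the hypotheses of Lemma~\ref{lem:extension}.

By (K2), $R$ is self-dual, and $R(\{\ell{:}a\})=C_a$. To see that $R(X)\cdot K(Y)\subseteq R(X\sd Y)$, choose $q$ larger than all the old labels of $X$ and $Y$, and use (K3).

The family $M$ is grounded because $N_{k+1}$ contains $\Sep$. To see that it is a module, take a generator \eqref{eq:generator} and $z\in K(Y)$. In case (i), arrange that $q\notin Y$. Then no label occurs in all three factors, so
\[
(\name f_{q\ell}\cdot y)\cdot z=\name f_{q\ell}\cdot(y\cdot z).
\]
By (K3), the right side is a generator of $M(X\sd Y)$. (A generator of kind (ii) becomes one of kind (i) if $q\in Y$. Otherwise the kind is unchanged.)

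It remains to show that $M\subseteq M^\circ$. Take generators
\[
m=\name f_{p\ell}\cdot y\in M(X),\qquad n=\name g_{q\ell}\cdot z\in M(X'),
\]
with $f\in N_{k+1}(b,a)$ and $g\in N_{k+1}(c,a')$. By Lemma~\ref{lem:noise}, $h=g^*f$ lies in $N_k(b,c')$. If $p=q\notin X$, move $p$ so that $p\ne q$. Two cases remain.

If $p\ne q$, then $p$ occurs in exactly one of $y$ and $z$, with type $b$: in $y$ if $p\notin X$, and in $z$ if $p\in X$. Likewise $q$ occurs in exactly one of them, with type $c$. Every other label occurs in both or in neither. Hence $y\cdot z\in K(\{p{:}b,\,q{:}c\})=J(\{p{:}b,\,q{:}c\})$, and
\[
\ip mn=\ip{\name h_{pq}}{y\cdot z}\ge0,
\]
because $J$ admits $h$.

If $p=q\in X$, then $c'=b$, both generators are tensor products, and
\[
\ip mn=(\tr h)\,\ip yz\ge0
\]
by Lemma~\ref{lem:noise}(ii). Lemma~\ref{lem:extension} now completes the induction.

\smallskip
\emph{Step 3: links between new labels.} Let $f\in N_{k+1}$, let $q$ be old and let $s$ be new. Then $\name f_{qs}$ is a generator of kind (ii), with $y=1$, and so belongs to $K$. Applying this to $f^*$ as well, we have
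\begin{equation}\label{eq:mixed}
\name f_{qs}\ \text{ and }\ \name f_{sq}\ \text{ belong to } K\qquad(f\in N_{k+1},\ q\text{ old},\ s\text{ new}).
\end{equation}
Now let $s<\ell$ both be new, let $f\in N_{k+1}(b,a)$, and put $X=\{s{:}b',\,\ell{:}a\}$. By \eqref{eq:mixed}, $\name f_{s\ell}\in R(X)$. Since $X'$ has no old labels, each generator of $M(X')$ has the form $n=\name g_{q\ell}\cdot z$, with $g\in N_{k+1}(c,a')$ and $z\in K(\{s{:}b,\,q{:}c\})$. As $g^*f\in N_k\subseteq N_{k+1}$, \eqref{eq:mixed} gives
\[
\ip{\name f_{s\ell}}n=\ip{\name{g^*f}_{sq}}z\ge0 .
\]
Thus $\name f_{s\ell}\in R(X)\cap M^\circ(X)\subseteq K(X)$. The opposite order of the labels is covered by $f^*$. So the restriction of $K$ to the background labels and the new labels is an ordered labelled theory admitting $N_{k+1}$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
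Lemmas~\ref{lem:start} and~\ref{lem:halving} give labelled theories $K_k$ on $\Lambda_0\sqcup\Q$, with $K_k$ admitting $N_k$. Fix a non-principal ultrafilter $\mathcal U$ on the natural numbers. Let $K(X)$ consist of the limits along $\mathcal U$ of bounded sequences $x_k\in K_k(X)$. These sets are convex cones, and they agree with $B$ over $\Lambda_0$. Conditions (K1) and (K3), and the inclusion $K(X')\subseteq K(X)^*$, follow by continuity.

For the reverse inclusion, identify $V_{X'}$ with $V_X$ by an inner product, and let $y\in K(X)^*$. The Moreau decomposition for the closed convex cone $K_k(X)$ gives
\[
y=y_k-x_k,\qquad y_k\in K_k(X'),\quad x_k\in K_k(X),\quad \ip{x_k}{y_k}=0 .
\]
Both sequences are bounded by $\|y\|$. Their limits satisfy $y=\bar y-\bar x$ and $\ip{\bar x}{\bar y}=0$, so $0\le\ip{\bar x}y=-\|\bar x\|^2$. Hence $y=\bar y\in K(X')$. This proves (K2), and in particular the cones $K(X)$ are closed.

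By Lemma~\ref{lem:noise}(i), $K$ admits every $N_k$, and therefore every map in $S$. These include the identities of $\Sigma$, and $B$ admits those of $\Sigma_0$. So $K$ is compact, and Proposition~\ref{prop:category} gives (c).

Finally, suppose $S$ and $B$ are euclidean. Then $N_k(a',b')=N_k(a,b)$, and the bases chosen for $a$ and $a'$ coincide. In both recursions, if the cones with fewer labels are unchanged by priming, then $R(X')=R(X)$ and $M(X')=M(X)$. So the cone \eqref{eq:step} is also unchanged by priming. By induction $K_k(X')=K_k(X)$ for all $k$, whence $K(X')=K(X)$. The second part of Proposition~\ref{prop:category} applies.
\end{proof}

The seed consisting of the identities alone is trace-positive. Hence:

\begin{corollary}
Every set of saturated COMs is contained in a saturated compact closed theory.
\end{corollary}

\section{Self-Dual Theories}\label{sec:selfdual}

\subsection{Weak Self-Duality}

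To an isomorphism state $\gamma_A$, Barnum, Duncan and Wilce attach the order-automorphism $\tau_A=\hat\gamma_A\circ(\hat\gamma_A^*)^{-1}$. They show that it governs the double adjoint, and that it is the identity exactly when $\gamma_A$ is symmetric. It also decides whether $\gamma_A$ can occur at all.

\begin{theorem}\label{thm:wsd}
Let a set of saturated COMs $A$ be given, each with an isomorphism state $\gamma_A$. There is a saturated WSD theory containing them, with the $\gamma_A$ as self-dualizing states, if and only if
\[
\tr\tau_A^n\ge0\qquad\text{for every }A\text{ and every integer }n .
\]
If the $\gamma_A$ are symmetric, such a theory always exists, and it can be chosen SSD, hence dagger compact for its canonical adjoint.
\end{theorem}

\begin{proof}
In such a theory, $\tau_A$ and $\tau_A^{-1}$ are morphisms, obtained by composing $\gamma_A$, its inverse effect and a symmetry. So the condition is necessary by Lemma~\ref{lem:trace}.

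Conversely, take types $a,a'$ for each $A$, and let $S$ be generated by the maps $\hat\gamma_A,\hat\gamma_A^*:V_{a'}\to V_a$ and their inverses. Then $S(a,a)$ consists of the powers of $\tau_A$, and $S(a',a')$ of their adjoints. So $S$ is trace-positive, and we apply Theorem~\ref{thm:main} with $\Sigma_0=\emptyset$. The names of $\hat\gamma_A$ and $\hat\gamma_A^{-1}$ lie in $K(aa)$ and $K(a'a')$. They provide an isomorphism state and its inverse effect for $a$, and, with their roles exchanged, for $a'$. Tensor products of these serve for all words, and are symmetric if the $\gamma_A$ are. In that case $\tau_A=1$, and the trace condition is automatic.
\end{proof}

\begin{example}\label{ex:square}
Let $Q=\{(t,p,q)\mid |p|,|q|\le t\}$ be the cone over a square, so that $Q^*=\{(t,p,q)\mid |p|+|q|\le t\}$. The symmetric map
\[
H(t,p,q)=(t,\,p+q,\,p-q)
\]
takes $Q^*$ onto $Q$. So the elementary system of boxworld belongs to a saturated dagger compact theory.

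For a contrast, take the self-dual cone over a regular pentagon, and let $\hat\gamma$ be rotation by $2\pi/5$. Then $\tr\tau=1+2\cos(4\pi/5)<0$, and this state is self-dualizing in no WSD theory.
\end{example}

\subsection{Strong Self-Duality}

\begin{theorem}\label{thm:strong}
There is a saturated dagger compact theory, with a definite dagger and with all objects strongly self-dual, that contains a copy of every strongly self-dual COM and has finite-dimensional complex quantum theory as a full monoidal subcategory.

Consequently, a regular cone is self-dual for some inner product if and only if it is the state cone of an object in a saturated dagger compact theory with a definite dagger.
\end{theorem}

\begin{proof}
The COMs whose cones are self-dual in some standard euclidean space $\R^n$ form a set, and so give a euclidean signature. Apply Theorem~\ref{thm:main} to the seed of identities, with the background of Example~\ref{ex:quantum}. This proves the first assertion, and one direction of the second.

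For the other direction, the dagger is linear and fixes $1_I$, so it fixes all scalars. Hence $(\alpha,\beta)\mapsto\alpha^\dagger\circ\beta$ is symmetric, and by definiteness it is an inner product on $A$. The dagger takes $A_+=\C(I,A)$ onto $\C(A,I)=A_+^*$. So $A_+$ is self-dual.
\end{proof}

\begin{remark}
This theory contains the pentagon, whose cone is not homogeneous and so is not the cone of a Jordan algebra. Thus homogeneity cannot be dropped from the theorem of Barnum and Wilce \cite{BWJordan}, which derives complex quantum theory from homogeneity, self-duality, local tomography and the presence of a qubit. The theory also composes the exceptional Jordan algebra with every quantum system. This is consistent with the no-go theorem of \cite{BGW}, which concerns composites that are themselves Jordan algebras.
\end{remark}

\subsection{Deterministic Teleportation and Tsirelson's Bound}

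Compact closure by itself gives only post-selected teleportation. Since a seed may contain a group, we can also arrange for the deterministic protocol of \cite{BBLW}. The next result shows that the phenomenon found in \cite{DLG} is compatible with saturation and with strong self-duality of every composite.

\begin{theorem}\label{thm:pr}
There is a saturated dagger compact theory, with a definite dagger and with all objects strongly self-dual, containing a system $A$ such that
\begin{itemize}
\item[(i)] $A$ can be teleported with probability one; and
\item[(ii)] a state of $A\otimes A$ yields the Popescu--Rohrlich correlations \cite{PR}.
\end{itemize}
In particular, the CHSH value $4$ survives any number of rounds of entanglement swapping.
\end{theorem}

\begin{proof}
\emph{The cone.} Let $G=\mathbb Z_m$ act on $V=\R^m$ by cyclic shifts, and put $e=m^{-1/2}(1,\dots,1)$, so that
\begin{equation}\label{eq:average}
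\frac1m\sum_{g\in G}gx=\ip ex\,e .
\end{equation}
Given $\delta>0$ and $m$ large enough, there are orthonormal vectors $z,v_0,v_1$, orthogonal to $e$, with
\[
|\ip v{gw}|\le\delta\qquad\text{for } v,w\in\{z,v_0,v_1\}\text{ and } g\ne1 .
\]
To obtain them, take $n\ge1/(2\delta)$ and $m>2^{6n+1}$. Give the three vectors disjoint supports of size $2n$ in $\{2,4,\dots,2^{6n}\}$, with $n$ entries $(2n)^{-1/2}$ and $n$ entries $-(2n)^{-1/2}$. The non-zero differences of these positions are distinct modulo $m$. So a non-trivial shift matches at most one pair of positions, which gives the bound.

Put $c=e+z$, and let $D$ be the cone generated by the $G$-orbits of
\[
c\pm v_0\pm v_1,\qquad e\pm v_0,\qquad e\pm v_1 .
\]
These eight vectors have non-negative inner products with one another. The inner product of one of them with a non-trivial shift of another is at least $1-9\delta$. So $D\subseteq D^*$ if $\delta\le1/9$. Each generator has inner product $1$ with $e$, so $e$ is interior to $D^*$. Lemma~\ref{lem:formula}, with $R=R'=\R^m_+$ and $M=M'=D$, now gives a self-dual cone $C\supseteq D$. It is $G$-invariant because $R$ and $D$ are. It contains $e$, and averaging an interior point as in \eqref{eq:average} shows that $e$ is interior. Let both $a$ and $a'$ be the COM $A=(V,C,\ip e\cdot)$.

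\smallskip
\emph{The seed.} Let $U:\R^3\to V$ have columns $c,v_0,v_1$, and let $Q$ and $H$ be as in Example~\ref{ex:square}. Then $U(Q)\subseteq C$, and so $U^*(C)\subseteq Q^*$. Hence $\omega=UHU^*$ is a symmetric positive map on $V$. For all four pairs of types, let $S$ be the monoid generated by $G$ and $\omega$. This is a euclidean seed.

The elements of $G$ have trace $m$ or $0$. The trace of any other element of $S$ has the form
\[
\tr(\omega g_1\cdots\omega g_r)=\tr(HT_{g_1}\cdots HT_{g_r}),\qquad T_g=U^*gU,
\]
where each $T_g$ maps $Q$ into $Q^*$. If every $g_i=1$, then $T_{g_i}=\operatorname{diag}(2,1,1)$, and the trace is $2^r+(\sqrt2)^r+(-\sqrt2)^r>0$. For $g\ne1$, the entries of $T_g$ are within $\delta$ of those of $\operatorname{diag}(1,0,0)$. This last matrix is a product of interior points, and so is interior to the separable maps from $Q$ to $Q^*$. Fix $\delta$ small enough that all such $T_g$ are separable. If some $g_i\neq1$, the product is then a separable endomorphism of $Q$, and has non-negative trace. Thus $S$ is trace-positive, and Theorem~\ref{thm:main} provides the theory.

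\smallskip
\emph{The protocols.} The state $\name{1_a}$ of $a'a$ is normalized. The functionals $f_g(x\otimes y)=\ip y{gx}/m$ are effects on $aa'$, since $g\in S(a,a)$. By \eqref{eq:average} they sum to the unit effect. Measuring them on the first two factors of $x\otimes\name{1_a}$ leaves the third in the un-normalized state $gx/m$. The correction $g^{-1}$ is a normalization-preserving morphism, so the protocol implements $1_A$. This proves (i).

Since $\omega\in S(a',a)$, its name is a state of $A\otimes A$. For $i=0,1$, the effects $(e\pm v_i)/2$ form a measurement on $A$. We have
\[
\ip e{\omega e}=1,\qquad \ip{v_i}{\omega e}=0,\qquad \ip{v_i}{\omega v_j}=(-1)^{ij},
\]
which are the Popescu--Rohrlich correlations. This proves (ii). By (i), one half of this state can be passed unchanged through any number of swapping stations.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The results of \cite{BDW} say what compact closure and dagger compactness mean for a probabilistic theory. Theorem~\ref{thm:main} says what they demand of its elementary systems and of the processes between them. For saturated systems, the only demand is that traces be non-negative, and extending the no-restriction hypothesis to every composite adds nothing to it. A definite dagger adds exactly the strong self-duality of the state cones. A derivation of quantum theory from these principles therefore needs a further assumption that excludes our examples, such as homogeneity or a purification postulate.

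Several questions remain. Our theorem prescribes single systems, bipartite data and a background, but not arbitrary multipartite states of the new systems. The proof uses the fact that noise accumulates along a chain of maps, and this has no evident analogue for tensors with three or more factors. We do not know whether every compact closed theory can be enlarged to a saturated one. The composite cones are also obtained only as limits. It would be interesting to know whether they can ever be semialgebraic outside classical and quantum theory. Finally, the trace condition is an infinite family of inequalities, and closely related consistency problems are undecidable \cite{Massar}. For seeds generated by a finite group, however, it is simply the non-negativity of a character.

\end{document}
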